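\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Complex zeros of random analytic functions]{An elementary proof of the Kabluchko--Zaporozhets theorem on complex zeros of random analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\GG_n(z)=\sum_{k\ge0}\xi_kf_{k,n}z^k$, where the $\xi_k$ are nondegenerate i.i.d.\ complex random variables with $\EE\log(1+|\xi_0|)<\infty$, and the deterministic weights $f_{k,n}$ have size roughly $e^{-nu(k/n)}$. Kabluchko and Zaporozhets proved that the zero counting measure of $\GG_n$, divided by $n$, converges in probability to a limit determined by the Legendre--Fenchel transform of $u$. We give a short proof which, under the same assumptions, yields almost sure convergence. It uses no anticoncentration inequality for sums and no compactness theorem for subharmonic functions. The main observation is that the Taylor coefficients of $z^{-m}\GG_n(z)$ at any nonzero point depend on $\xi_m,\xi_{m+1},\ldots$ in a triangular way.
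\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Let $\xi_0,\xi_1,\ldots$ be independent copies of a complex random variable which is nondegenerate, that is, not a.s.\ constant. By a theorem of Ibragimov and Zaporozhets \cite{IZ}, the zeros of the Kac polynomials $\sum_{k=0}^n\xi_kz^k$ a.s.\ equidistribute on the unit circle if and only if
\begin{equation}\label{eq:moment}
\EE\log(1+|\xi_0|)<\infty.
\end{equation}
Under the same condition, Kabluchko and Zaporozhets \cite[Theorem 2.8]{KZ} found the limiting distribution of zeros, in the sense of convergence in probability, for a large class of series
\begin{equation}\label{eq:G}
\GG_n(z)=\sum_{k=0}^\infty\xi_kf_{k,n}z^k,\qquad n\in\NN,
\end{equation}
with deterministic $f_{k,n}\in\CC$. The purpose of this note is to give a simpler proof of their theorem.

The difficulty is to exclude cancellation in \eqref{eq:G}. In \cite{KZ} this is done at each fixed point $z$ by the Kolmogorov--Rogozin inequality. The pointwise estimate is then turned into convergence of measures by passing to sparse subsequences and applying a compactness theorem for subharmonic functions. Bloom and Dauvergne \cite{BD} and, recently, Bayraktar and Bojnik \cite{BB} use the same tools for other ensembles. For polynomials of the form \eqref{eq:G}, a.s.\ convergence was proved in \cite{BD} by means of the inverse Littlewood--Offord theory of Nguyen and Vu \cite{NV}; see also \cite{D}. It is remarked in \cite{BD} that this method extends to power series. Thus our contribution is the proof rather than the statement.

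We do not estimate $\GG_n$ at a fixed point. It is enough to know that $|\GG_n|$ is large \emph{somewhere} in every small disk, and this is much easier. If $\GG_n$ is small throughout a disk, then by Cauchy's inequality so are the first $d$ Taylor coefficients of $z^{-m}\GG_n(z)$ at its center. Read in reverse order, each of these coefficients involves one new variable $\xi_k$. Hence the probability that all of them are small is at most $q^d$, for some $q<1$. One application of the submean inequality then gives the convergence of $\frac1n\log|\GG_n|$ in $L^1_{\rm loc}$.

The closest precedent for this scheme is the work of Sodin and Tsirelson \cite[Sections 2--3]{ST} on the Gaussian entire function. They apply Cauchy's inequality to a block of coefficients at the origin, move the estimate to other disks by translation invariance, and conclude by subharmonicity. No such invariance is available for \eqref{eq:G}. It is replaced by the division by $z^m$ in Lemma~\ref{lem:key}, a step which we have not found in the literature. In other models, anticoncentration of a supremum norm is used by Angst, Nguyen and Poly \cite{ANP}, and Cauchy's inequality for a block of consecutive derivatives by Zhu \cite{Z}. Our Proposition~\ref{prop:L1} is a variant of a known criterion, proved by compactness in \cite[Section 2]{BD}. The use of the potential $\frac1n\log|\GG_n|$ and the easy upper bound for it follow \cite{KZ}.

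Section~\ref{sec:results} contains two examples and the general theorem. The examples are deduced from the theorem in Section~\ref{sec:special}. The theorem itself is proved in Section~\ref{sec:general}.

\subsection{Notation}
We write $\DD_r=\{|z|<r\}$ for $0<r\le\infty$, and $\lambda$ for the area measure on $\CC$. A \emph{square} is closed, has nonempty interior and has sides parallel to the axes. It is \emph{rational} if its vertices have rational coordinates. Measures on a domain $D$ are said to converge if they converge vaguely, that is, when tested against continuous functions with compact support in $D$.

For $g$ analytic on $D$, let $\mu_g$ count the zeros of $g$ with multiplicities, with $\mu_g=0$ if $g\equiv0$. We use two textbook facts; see \cite[Chapters 2--3]{R}. If $g\not\equiv0$, then $\log|g|$ is locally integrable and
\begin{align}
\log|g(a)|&\le\frac1{\lambda(B)}\int_B\log|g|\,d\lambda
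&&\text{for each closed disk $B\subset D$ with center $a$},\label{eq:submean}\\
\int\varphi\,d\mu_g&=\frac1{2\pi}\int\log|g|\,\Delta\varphi\,d\lambda
&&\text{for each $\varphi\in C_c^\infty(D)$}.\label{eq:laplace}
\end{align}

\section{Statement of results}\label{sec:results}

From now on, $\xi_0,\xi_1,\ldots$ are nondegenerate i.i.d.\ complex random variables satisfying \eqref{eq:moment}.

\subsection{The Weyl and hyperbolic ensembles}
Two typical examples are the rescaled Weyl polynomials and the hyperbolic series,
\[
\mathbf W_n(z)=\sum_{k=0}^n\xi_k\Bigl(\frac{n^k}{k!}\Bigr)^{1/2}z^k\quad(z\in\CC),\qquad
\mathbf F_n(z)=\sum_{k=0}^\infty\xi_k\binom{n+k-1}{k}^{1/2}z^k\quad(z\in\DD_1).
\]
Their limiting distributions of zeros were identified in \cite[Theorems 2.1 and 2.3]{KZ}.

\begin{theorem}\label{thm:examples}
With probability $1$, the measures $\frac1n\mu_{\mathbf W_n}$ converge to the uniform distribution on $\DD_1$, and the measures $\frac1n\mu_{\mathbf F_n}$ converge to the measure with density $\pi^{-1}(1-|z|^2)^{-2}$ on $\DD_1$.
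\end{theorem}

\subsection{The general result}
The following assumptions are exactly those of \cite{KZ}. They involve a function $f\colon[0,\infty)\to[0,\infty)$ and a number $T_0\in(0,\infty]$.
\begin{enumerate}
\item[(A1)] $f$ is positive on $[0,T_0)$ and vanishes on $(T_0,\infty)$.
\item[(A2)] $f$ is continuous on $[0,T_0)$. If $T_0<\infty$, it is also left continuous at $T_0$.
\item[(A3)] For each $A>0$, we have $\max_{0\le k\le An}\bigl||f_{k,n}|^{1/n}-f(k/n)\bigr|\to0$ as $n\to\infty$.
\item[(A4)] $R_0:=\liminf_{t\to\infty}f(t)^{-1/t}$ belongs to $(0,\infty]$. Moreover, $\liminf_{k\to\infty}|f_{k,n}|^{-1/k}\ge R_0$ for each $n$, and $\liminf_{n,k/n\to\infty}|f_{k,n}|^{-1/k}\ge R_0$.
\end{enumerate}
The Legendre--Fenchel transform of $u=-\log f$ is
\begin{equation}\label{eq:I}
I(s)=\sup_{t\ge0}\bigl(st+\log f(t)\bigr).
\end{equation}
It is convex, nondecreasing and bounded below by $\log f(0)>-\infty$. It is finite for $s<\log R_0$, because $f$ is locally bounded and $e^{st}f(t)\le1$ for large $t$. Let $I'$ denote its left derivative.

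\begin{theorem}\label{thm:main}
Assume {\rm(A1)--(A4)}. With probability $1$, all the series $\GG_n$ converge on $\DD_{R_0}$, and the measures $\frac1n\mu_{\GG_n}$ converge on $\DD_{R_0}$ to the rotationally invariant, locally finite measure $\mu$ given by
\begin{equation}\label{eq:mu}
\mu(\DD_r)=I'(\log r),\qquad 0<r<R_0.
\end{equation}
In particular, $\frac1n\mu_{\GG_n}\to\mu$ in probability.
\end{theorem}

\section{Proofs: Special cases}\label{sec:special}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
We apply Theorem~\ref{thm:main}. For $\mathbf W_n$ take $T_0=1$ and $f(t)=(e/t)^{t/2}$ on $[0,1]$. For $\mathbf F_n$ take $T_0=\infty$ and $f(t)=(1+t)^{(1+t)/2}t^{-t/2}$. In both cases $f(0)=1$, conditions (A1) and (A2) are clear, and (A3) follows from $\log k!=k\log k-k+O(\log(k+2))$.

For $\mathbf W_n$, condition (A4) is trivial and $R_0=\infty$. For $\mathbf F_n$, it holds with $R_0=1$, since $f(t)^{1/t}\to1$ and the inequality $\binom{n+k}{k}k^kn^n\le(n+k)^{n+k}$ gives $f_{k,n}\le f(k/n)^n$. Maximizing in \eqref{eq:I}, we find that $I'(\log r)$ equals $\min(r^2,1)$ and $r^2/(1-r^2)$, respectively. These are the masses which the two stated measures give to $\DD_r$.
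\end{proof}

\section{Proofs: General result}\label{sec:general}

\subsection{Method of proof of Theorem \ref{thm:main}}
For $z\in\DD_{R_0}$ put
\[
p_n(z)=\frac1n\log|\GG_n(z)|,\qquad U(z)=I(\log|z|),
\]
where $U(0)=\lim_{s\to-\infty}I(s)$. By the properties of $I$ listed after \eqref{eq:I}, the function $U$ is finite and continuous on $\DD_{R_0}$. The convergence of the series $\GG_n$ is checked in Section~\ref{sec:moment}. The next statement is proved in Sections~\ref{sec:upper} and~\ref{sec:lower}.

\begin{theorem}\label{thm:max}
For every square $Q\subset\DD_{R_0}$, with probability $1$,
\begin{equation}\label{eq:max}
\lim_{n\to\infty}\max_Qp_n=\max_QU.
\end{equation}
\end{theorem}

The passage from maxima to integrals is deterministic and is carried out in Section~\ref{sec:L1}.

\begin{proposition}\label{prop:L1}
Fix an outcome for which \eqref{eq:max} holds for all rational squares $Q\subset\DD_{R_0}$. Then $\int_K|p_n-U|\,d\lambda\to0$ for every compact $K\subset\DD_{R_0}$.
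\end{proposition}

Let us deduce Theorem~\ref{thm:main}. There are countably many rational squares, so Proposition~\ref{prop:L1} applies to almost every outcome. For such an outcome $\GG_n\not\equiv0$ for large $n$, and \eqref{eq:laplace} gives
\begin{equation}\label{eq:test}
\frac1n\int\varphi\,d\mu_{\GG_n}=\frac1{2\pi}\int p_n\,\Delta\varphi\,d\lambda
\longrightarrow\frac1{2\pi}\int U\,\Delta\varphi\,d\lambda,\qquad\varphi\in C_c^\infty(\DD_{R_0}).
\end{equation}

It remains to identify the limit. The function $I'$ is nondecreasing and left continuous, and it tends to $0$ at $-\infty$ because $I$ has a finite limit there. Hence $I'(s)=\nu((-\infty,s))$ for a measure $\nu$ on $(-\infty,\log R_0)$. Integrating, we get
\[
U(z)=U(0)+\int\log^+(e^{-s}|z|)\,\nu(ds).
\]
Let $\sigma_s$ be the uniform distribution on the circle $|w|=e^s$. By Jensen's formula, $\log^+(e^{-s}|z|)=\int\log|1-z/w|\,\sigma_s(dw)$. So, by \eqref{eq:laplace} and Fubini's theorem, the limit in \eqref{eq:test} is $\int\varphi\,d\mu$, where $\mu=\int\sigma_s\,\nu(ds)$. This measure is rotationally invariant and satisfies \eqref{eq:mu}. Since all the measures are positive, the convergence extends from smooth to continuous compactly supported $\varphi$ by uniform approximation. \qed

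\subsection{The logarithmic moment condition}\label{sec:moment}
For each $\eps>0$,
\[
\sum_{k\ge1}\PP\bigl[\log(1+|\xi_k|)\ge\eps k\bigr]\le\eps^{-1}\EE\log(1+|\xi_0|)<\infty.
\]
By the Borel--Cantelli lemma,
\begin{equation}\label{eq:growth}
\limsup_{k\to\infty}|\xi_k|^{1/k}\le1\qquad\text{a.s.}
\end{equation}
Together with (A4), this shows that a.s.\ every $\GG_n$ has radius of convergence at least $R_0$.

\subsection{Upper bound in Theorem \ref{thm:max}}\label{sec:upper}
Let $r=\max_{z\in Q}|z|$, so that $\max_QU=I(\log r)$. Fix $r<R<R'<R_0$. Then
\[
\max_Q|\GG_n|\le S\,\sup_{k\ge0}|f_{k,n}|R^k,\qquad S:=\sum_{k\ge0}|\xi_k|(r/R)^k,
\]
and $S<\infty$ a.s.\ by \eqref{eq:growth}. By (A4) there is $A>0$ such that $|f_{k,n}|\le(R')^{-k}$ whenever $n\ge A$ and $k\ge An$. Enlarge $A$ so that $(R/R')^A\le f(0)$. Using (A3) for the remaining $k$, we obtain for $n\ge A$
\[
\bigl(|f_{k,n}|R^k\bigr)^{1/n}\le
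\begin{cases}
f(0),&k\ge An,\\
f(k/n)R^{k/n}+o(1),&k<An,
\end{cases}
\]
where $o(1)$ is uniform in $k$. By \eqref{eq:I}, $f(t)R^t\le e^{I(\log R)}$ for all $t\ge0$. Hence $\limsup_n\max_Qp_n\le I(\log R)$ a.s. Letting $R\downarrow r$ along a sequence gives $\limsup_n\max_Qp_n\le\max_QU$ a.s.

\subsection{Lower bound in Theorem \ref{thm:max}}\label{sec:lower}
Choose two distinct points in the support of the law of $\xi_0$, and let $5\eta$ be their distance. Every closed disk of radius $\eta$ misses the $\eta$-neighborhood of one of them. Therefore
\[
q:=\sup_{w\in\CC}\PP\bigl[|\xi_0-w|\le\eta\bigr]<1.
\]

\begin{lemma}\label{lem:key}
Let $B\subset\DD_{R_0}\setminus\{0\}$ be a closed disk of radius $\rho>0$. Let $m\ge0$ and $n,d\ge1$ be integers such that $f_{m+j,n}\ne0$ for $0\le j<d$. Then
\begin{equation}\label{eq:key}
\PP\Bigl[\max_{z\in B}|z^{-m}\GG_n(z)|\le\eta\min_{0\le j<d}\rho^j|f_{m+j,n}|\Bigr]\le q^d.
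\end{equation}
\end{lemma}

\begin{proof}
Let $b_j$ be the $j$th Taylor coefficient, at the center of $B$, of the function
\[
z^{-m}\GG_n(z)=\sum_{k\ge0}\xi_kf_{k,n}z^{k-m}.
\]
The operator $\frac1{j!}\frac{d^j}{dz^j}$ annihilates $1,z,\ldots,z^{j-1}$ and sends $z^j$ to $1$. Applying it term by term, we get
\[
b_j=f_{m+j,n}\,\xi_{m+j}+Y_j,
\]
where $Y_j$ is measurable with respect to $\mathcal F_j=\sigma(\xi_k\colon k<m\text{ or }k>m+j)$.

For $0\le j<d$ let $E_j=\{|b_j|\le\eta|f_{m+j,n}|\}$. Since $\xi_{m+j}$ is independent of $\mathcal F_j$, we have $\PP[E_j\mid\mathcal F_j]\le q$. The events $E_{j+1},\ldots,E_{d-1}$ belong to $\mathcal F_j$, so
\[
\PP[E_j\cap\cdots\cap E_{d-1}]\le q\,\PP[E_{j+1}\cap\cdots\cap E_{d-1}],
\]
where an empty intersection has probability $1$. Thus $\PP[E_0\cap\cdots\cap E_{d-1}]\le q^d$. By Cauchy's inequality $|b_j|\le\rho^{-j}\max_B|z^{-m}\GG_n(z)|$, the event in \eqref{eq:key} is contained in every $E_j$.
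\end{proof}

Now fix $c<\max_QU$. Since $U$ is continuous, $Q$ has an interior point $a\ne0$ with $U(a)>c$. By \eqref{eq:I} there is $t\ge0$ with $t\log|a|+\log f(t)>c$. By (A1) and the left continuity in (A2), we may take $t<T_0$. Choose a closed disk $B\subset Q\setminus\{0\}$ around $a$, of radius $\rho>0$, such that
\begin{equation}\label{eq:B}
t\log|z|+\log f(t)>c,\qquad z\in B.
\end{equation}
Put $m=\lfloor tn\rfloor$ and $d=\lceil\sqrt n\rceil$. Since $f$ is continuous at $t$ and $d=o(n)$, condition (A3) gives
\[
\bigl(\eta\rho^j|f_{m+j,n}|\bigr)^{1/n}\longrightarrow f(t)>0\qquad\text{uniformly in }0\le j<d.
\]
In particular, Lemma~\ref{lem:key} applies for large $n$. As $\sum_nq^{\sqrt n}<\infty$, the Borel--Cantelli lemma shows that a.s., for all large $n$, there is $z_n\in B$ with
\[
p_n(z_n)\ge\frac mn\log|z_n|+\log f(t)-o(1)\ge c-o(1).
\]
The last step uses \eqref{eq:B}, the convergence $m/n\to t$ and the boundedness of $\log|z|$ on $B$. Letting $c\uparrow\max_QU$ along a sequence gives $\liminf_n\max_Qp_n\ge\max_QU$ a.s. This proves Theorem~\ref{thm:max}. \qed

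\begin{remark}
The maximum in \eqref{eq:max} cannot be replaced by the value at an arbitrary fixed point. For Kac polynomials with symmetric $\pm1$ coefficients, $\GG_n(1)$ is a simple random walk, so a.s.\ $p_n(1)=-\infty$ for infinitely many $n$.
\end{remark}

\subsection{Proof of Proposition \ref{prop:L1}}\label{sec:L1}
Fix a compact neighborhood $K'\subset\DD_{R_0}$ of $K$, and let $\eps>0$. For rational $h>0$, consider the finitely many cells $Q$ of the grid $h\mathbb Z^2$ which meet $K$. Let $Q^*$ be the square of side $5h$ concentric with $Q$. Take $h$ so small that each $Q^*$ lies in $K'$ and $U$ varies by at most $\eps$ on it.

Fix one such cell and put $c=\max_{Q^*}U+\eps$, so that $0\le c-U\le2\eps$ on $Q^*$. By \eqref{eq:max} for $Q^*$ and for $Q$, for all large $n$ we have
\[
p_n\le c\quad\text{on }Q^*,\qquad p_n(z_n)\ge c-3\eps\quad\text{for some }z_n\in Q.
\]
The closed disk $B_n$ with center $z_n$ and radius $2h$ satisfies $Q\subset B_n\subset Q^*$. Since $c-p_n\ge0$ on $B_n$, the submean inequality \eqref{eq:submean} gives
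\[
\int_Q|c-p_n|\,d\lambda\le\int_{B_n}(c-p_n)\,d\lambda\le4\pi h^2\bigl(c-p_n(z_n)\bigr)\le12\pi\eps\,\lambda(Q).
\]
Hence $\int_Q|p_n-U|\,d\lambda\le(12\pi+2)\eps\,\lambda(Q)$. Summing over the cells, we obtain
\[
\limsup_{n\to\infty}\int_K|p_n-U|\,d\lambda\le(12\pi+2)\eps\,\lambda(K').
\]
Since $\eps>0$ is arbitrary, the proposition follows, and with it Theorem~\ref{thm:main}. \qed

\end{document}
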